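\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\let\Re\undefined \DeclareMathOperator{\Re}{Re}
\let\Im\undefined \DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof that the strong NCC fails]
{A short proof that the strong Nonlinear Carleson Conjecture fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov showed that the strong version of the Nonlinear Carleson Conjecture
(NCC) is false for Krein systems and Dirac equations with square-integrable
potentials, and that the associated maximal functions can be infinite. We give
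an elementary proof. The potential is an explicit sequence of chirps, and one
differential inequality shows that the argument of the transmission coefficient
is unbounded at every real frequency.
\end{abstract}

\maketitle

\section{Krein systems, the argument of $\fA$, and two questions}

Let $A\in L^2(\R^+)$ and $k=\xi+i\eta$, $\eta\ge0$. The Krein system with
coefficient $A$ (see \cite{DKr}) is
\[
X'=\begin{pmatrix} ik&-\overline A\\ -A&0\end{pmatrix}X,\qquad
X(0,k,A)=I,\qquad
X(x,k,A)=:\begin{pmatrix}\fA^*&\fB^*\\ \fB&\fA\end{pmatrix}.
\]
We will work with its second column:
\begin{equation}\label{col}
\fA'=-A\fB^*,\qquad (\fB^*)'=ik\fB^*-\overline A\fA,\qquad
\fA(0)=1,\quad \fB^*(0)=0.
\end{equation}
These equations give $(|\fA|^2-|\fB^*|^2)'=2\eta|\fB^*|^2\ge0$, and so
\begin{equation}\label{cone}
|\fA|^2\ge1+|\fB^*|^2.
\end{equation}
In particular, $\fA$ has no zeros. As in \cite{D1}, we put
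$\arg\fA=\Im\log\fA$, where the branch of the logarithm is continuous in
$k\in\overline{\C^+}$ and tends to zero as $k\to i\infty$. This branch is also
continuous in $x$, a standard fact that we verify in Lemma~\ref{branch}.

The NCC concerns the behavior of $\fA$ and $\fB$ for real $k$ as
$x\to\infty$. Both functions converge almost everywhere if $A\in L^p(\R^+)$
with $1\le p<2$, see \cite{CK,OSTTW}. Muscalu, Tao, and Thiele \cite{MTT} showed
that the multilinear estimates of Christ and Kiselev break down at $p=2$.
Denisov \cite{D1} then proved that the convergence itself can fail for $p=2$. In
\cite{D2}, he carried his construction over to the discrete setting and made
both functions diverge at every point. The weak version of the NCC, which is
about the ratio $\fB/\fA$, is not decided by these examples or by ours; see
\cite{P} for recent work on it.\medskip

\noindent{\it Notation.} A prime stands for $\partial_x$, and $\chi_E$ is the
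indicator of a set $E$. We write $f_1\lesssim f_2$ when $f_1\le Cf_2$ with an
absolute constant $C$. Variables that are kept fixed are often omitted.\medskip

Let $S_\xi$ be a Stolz angle in $\C^+$ with vertex $\xi\in\R$, and set
\[
\fM_w(\xi,A)=\sup_{x\ge0}|\arg\fA(x,\xi,A)|,\qquad
\fM(\xi,A)=\sup_{x\ge0,\ k\in S_\xi}|\arg\fA(x,k,A)|.
\]
Continuity in $k$ gives $\fM_w\le\fM$. The following questions about
$A\in L^2(\R^+)$ were posed in \cite{D1}.\medskip

\noindent{\bf Q1} (strong NCC). {\it Must $\fA(x,\xi,A)$ and $\fB(x,\xi,A)$
converge as $x\to\infty$ for almost every $\xi\in\R$?}\medskip

\noindent{\bf Q2} (maximal bounds). {\it Must $\fM$, or at least $\fM_w$, be
finite almost everywhere? Does either of them obey a weak-type estimate
\begin{equation}\label{weak}
|\{\xi:\fM(\xi,A)\ge\lambda\}|\lesssim\frac{\|A\|_2}{\lambda},\qquad
|\{\xi:\fM_w(\xi,A)\ge\lambda\}|\lesssim\frac{\|A\|_2}{\lambda},\qquad\lambda>0,
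\end{equation}
if $\|A\|_2$ is sufficiently small?}\medskip

Denisov's main theorem \cite[Theorem 1.1]{D1} says that all the answers are
negative. We reprove it in the following form.

\begin{theorem}\label{main}
For every $\epsilon\in(0,1]$, there is $A$ with $\|A\|_2\le\epsilon$ such that,
for every $\xi\in\R$,
\[
\fM_w(\xi,A)=\fM(\xi,A)=+\infty
\]
and $\fA(x,\xi,A)$ does not converge as $x\to\infty$. Hence Q1 and every part of
Q2 are answered in the negative.
\end{theorem}

\noindent{\bf Remark.} The proofs in \cite{D1,D2} use inverse scattering theory
to produce bumps whose reflection coefficients have disjoint supports. The
argument is estimated through the Hilbert transform, and the bumps are glued
together with the help of stability bounds for products of transfer matrices and
the maximum principle. None of these tools appears below. We estimate the
increment of $\arg\fA$ over an interval directly from \eqref{col}, at one real
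$\xi$. The estimate holds no matter what precedes that interval, so there is no
gluing to do.\smallskip

\noindent{\bf Remark.} Several ideas are borrowed. The plan is Denisov's
\cite{D1}: frequencies accumulating on one side of $\xi$ give a phase
$\delta^2\log\nu$ at an $L^2$-cost $\delta$, and such blocks are then placed one
after another. Wave packets with linearly increasing frequencies, which form a
discretized chirp, were used earlier in \cite{MTT} to obtain logarithmic growth
of individual terms of the multilinear series. A single chirp is the $SU(1,1)$
analog of the Landau--Zener model \cite{Z}, whose logarithmic phase is familiar
in physics (see, e.g., \cite{GS}). The substitution \eqref{W} is a
near-identity change of unknown of the kind used in asymptotic integration
\cite{HL}.\smallskip

Section~\ref{s2} contains the proof of Theorem~\ref{main} and its version for
the Dirac equation.

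\section{Chirps, a change of unknown, and the answers to Q1 and Q2}\label{s2}

\begin{proof}[Proof of Theorem \ref{main}]
We first treat one chirp and then line up infinitely many.\medskip

\noindent{\bf First step: one chirp.} For $0<\delta\le\frac12$, $\nu>1$, and
$c\in\R$, consider
\begin{equation}\label{chirp}
A(x)=re^{-i\phi(x)},\qquad r=\frac\delta\nu,\qquad
\phi(x)=\frac{(x-c)^2}{2\nu^2}.
\end{equation}
The frequency $\phi'$ grows slowly and reaches a given $\xi\in\R$ at the point
$x_\xi:=c+\nu^2\xi$. We follow the solution until shortly before that point.

\begin{lemma}\label{key}
Suppose that $A\in L^2(\R^+)$ is given by \eqref{chirp} on the interval
$J=[x_\xi-\nu^2,\,x_\xi-\nu]\subset\R^+$ and is arbitrary elsewhere. Then
\[
\arg\fA(x_\xi-\nu,\xi,A)-\arg\fA(x_\xi-\nu^2,\xi,A)
\ge\tfrac12\delta^2\log\nu-3.
\]
\end{lemma}

\begin{proof}
Put $V=ie^{-i\phi}\fB^*$. On $J$, the system \eqref{col} with $k=\xi$ becomes
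\[
\fA'=irV,\qquad V'=i(\xi-\phi')V-ir\fA.
\]
Define
\begin{equation}\label{W}
W=\fA-\kappa V,\qquad
\kappa=\frac{r}{\xi-\phi'}=\frac{\delta\nu}{x_\xi-x}.
\end{equation}
When we differentiate $W$, the two terms $irV$ cancel:
\begin{equation}\label{Wprime}
W'=ir\kappa\,\fA-\kappa'V.
\end{equation}
On $J$, we have $0<\kappa\le\frac12$ and $\kappa'>0$. By \eqref{cone}, the
function $g=V/\fA$ satisfies $|g|<1$. Since $W=\fA\cdot(1-\kappa g)$ and
$\Re\frac1{1-z}>\frac12$ for $|z|<1$, we get
\[
(\arg W)'=\Im\frac{W'}{W}=\Im\frac{ir\kappa-\kappa'g}{1-\kappa g}
\ge\frac{r\kappa}{2}-2\kappa'=\frac{\delta^2}{2(x_\xi-x)}-2\kappa'.
\]
Hence the increment of $\arg W$ over $J$ is at least
$\frac12\delta^2\log\nu-1$. The factor $1-\kappa g$ stays in the disc
$|z-1|\le\frac12$, so its argument changes by at most $\pi/3<2$.
\end{proof}

\noindent{\bf Second step: a sequence of chirps.} Take
\[
\delta_n=\epsilon\,2^{-n},\qquad \nu_n=\exp(5^n),\qquad n\ge1,
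\]
and cut $[1,\infty)$ into consecutive intervals
$I_n=[c_n-n\nu_n^2,\,c_n+n\nu_n^2)$. Let $A=0$ on $[0,1)$ and
\begin{equation}\label{pot}
A(x)=\frac{\delta_n}{\nu_n}\exp\Bigl(-\frac{i(x-c_n)^2}{2\nu_n^2}\Bigr),
\qquad x\in I_n.
\end{equation}
Then $\|A\|_2^2=\sum_n2n\delta_n^2=\frac89\epsilon^2$.

Fix $\xi\in\R$. For $n\ge|\xi|+1$, the interval $J$ with parameters $c_n,\nu_n$
lies in $I_n$, and Lemma~\ref{key} gives
\[
2\,\fM_w(\xi,A)\ge\tfrac12\delta_n^2\log\nu_n-3
=\tfrac12\epsilon^2(5/4)^n-3.
\]
Letting $n\to\infty$, we obtain $\fM_w(\xi,A)=\fM(\xi,A)=+\infty$. In
particular, both sets in \eqref{weak} are equal to $\R$ for every $\lambda$.

If $\fA(x,\xi,A)$ had a limit $\alpha$, then $|\alpha|\ge1$ by \eqref{cone}, and
$\fA$ would lie in the half-plane $\Re(z/\alpha)>0$ for all large $x$. Its
argument, being continuous in $x$, would then be bounded on $\R^+$. This
contradicts $\fM_w(\xi,A)=+\infty$.
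\end{proof}

We turn to the Dirac equation on the line. In the normalization of \cite{D1}, it
reads
\begin{equation}\label{dirac}
z_1'=-\tfrac{ik}2z_1+\overline q\,z_2,\qquad z_2'=q\,z_1+\tfrac{ik}2z_2.
\end{equation}
For compactly supported $q$, take the solution that equals $(e^{-ikx/2},0)$ to
the left of the support. To the right of the support, it has
$z_1=a(k,q)e^{-ikx/2}$, and $1/a$ is the transmission coefficient. The branch of
$\arg a$ is again fixed at $k=i\infty$.

\begin{corollary}
There is $q\in L^2(\R)$ of arbitrarily small norm such that, for every
$\xi\in\R$,
\[
\sup_{T_1<T_2}|\arg a(\xi,q\chi_{[T_1,T_2]})|=+\infty
\]
and $a(\xi,q\chi_{[T_1,T_2]})$ does not converge as $T_1\to-\infty$,
$T_2\to+\infty$. So the Dirac versions of Q1 and Q2 are answered in the negative
as well.
\end{corollary}

\begin{proof}
With $A$ from Theorem~\ref{main}, let $q=-\overline A$ on $\R^+$ and $q=0$
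elsewhere. By \eqref{col}, the pair $e^{-ikx/2}(\fA,\fB^*)$ solves \eqref{dirac}
on $\R^+$ and equals $(1,0)$ at $x=0$. Therefore
$a(k,q\chi_{[T_1,T_2]})=\fA(T_2,k,A)$ whenever $T_1\le0<T_2$.
\end{proof}

\noindent{\bf Remark.} One chirp is enough to disprove \eqref{weak}. Let $A$ be
given by \eqref{chirp} with $c=\nu^2$ on $[0,2\nu^2]$, and let it vanish
elsewhere. Then $\|A\|_2=\sqrt2\,\delta$, while Lemma~\ref{key} gives
$\fM_w(\xi,A)\ge\frac14\delta^2\log\nu-\frac32$ for all $\xi\in[0,1]$. This
yields \cite[Theorem 1.2]{D1} with the smaller function $\fM_w$ in place of
$\fM$.\smallskip

\noindent{\bf Remark.} Divergence everywhere is still possible under the
condition $\int|A|^2w\,dx<\infty$, for any nondecreasing weight $w\ge1$ with
$w(x)=o(\log x)$. Indeed, put $\delta_n^2=n/\log\nu_n$ in \eqref{pot}, and choose
the numbers $\nu_n$ successively so large that $\delta_n\le\frac12$,
$I_n\subset[0,\nu_n^3]$, and $w(\nu_n^3)\le n^{-4}\log\nu_n$. Then
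$\int_{I_n}|A|^2w\,dx\le2n^{-2}$, and the second step applies because
$\delta_n^2\log\nu_n\to\infty$.

\section{Appendix}

The first lemma is the fact about the branch of the logarithm that was quoted in
Section~1.

\begin{lemma}\label{branch}
For $A\in L^2(\R^+)$, the function $\fA$ has a logarithm that is jointly
continuous in $(x,k)\in\R^+\times\overline{\C^+}$ and, for each $x$, tends to
zero as $\eta\to+\infty$.
\end{lemma}

\begin{proof}
Let $f=\fB^*/\fA$. By \eqref{col}, $L=-\int_0^xAf\,dt$ is a jointly continuous
logarithm of $\fA$, and $f'=ikf-\overline A+Af^2$, $f(0)=0$. Since $|f|<1$, we
have
$|f(x)|\le2\int_0^xe^{-\eta(x-t)}|A(t)|\,dt\le\sqrt{2/\eta}\,\|A\|_2$.
Thus $L\to0$ as $\eta\to+\infty$.
\end{proof}

The rest of the Appendix is not needed for Theorem~\ref{main}. In Denisov's
examples, $|\fA|$ stays close to $1$, and in \cite{D2} the ratio
$\rho:=\fB/\fA$ converges while $\fB$ diverges. The substitution \eqref{W} shows
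that chirps provide these features too.

\begin{lemma}\label{ratio}
Let $A\in L^2(\R^+)$ be given by \eqref{pot} on $[1,\infty)$, with
$\delta_n=\epsilon2^{-n}$ and $\nu_n=\exp(5^n)$. Then $\rho(x,\xi)$ converges as
$x\to\infty$, uniformly in $\xi\in\R$, and
\[
|\rho(x,\xi)-\rho(1,\xi)|\lesssim\frac{\epsilon}{1+|\xi|},\qquad x\ge1.
\]
\end{lemma}

\begin{proof}
It suffices to show that the oscillation of $\rho$ on $I_n$ is
$\lesssim n\delta_n/(1+|\xi|)$. We drop the index $n$ from the parameters. Since
$\det X=e^{i\xi x}$,
\begin{equation}\label{rho}
\rho'=-Ae^{i\xi x}\fA^{-2}.
\end{equation}
So the part of $I_n$ where $|x-x_\xi|\le\nu$ contributes at most
$2\nu r=2\delta$.

The remainder of $I_n$ consists of at most two intervals. Let $K$ be one of
them. On $K$, the function $\kappa$ is increasing and has constant sign,
$|\kappa|\le\delta$, $|W|\ge\frac12$, and $r\kappa^2=\delta^2\kappa'$. Hence
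\eqref{Wprime} can be written as
\[
W'=ir\kappa W+(i\delta^2-1)\kappa'V.
\]
The functions $\widetilde V=ie^{-i\phi}\fA^*$ and
$\widetilde W=\fB-\kappa\widetilde V$, built from the first column of $X$,
satisfy the same equation. Moreover,
$|\widetilde VW-V\widetilde W|=|\widetilde V\fA-V\fB|=|\det X|=1$. Therefore
\[
\Bigl|\Bigl(\frac{\widetilde W}{W}\Bigr)'\Bigr|
=\frac{|i\delta^2-1|\,\kappa'}{|W|^2}\le5\kappa',\qquad
\Bigl|\frac{\widetilde W}{W}-\rho\Bigr|=\frac{|\kappa|}{|W\fA|}\le2|\kappa|,
\]
and the oscillation of $\rho$ on $K$ is at most $9\sup_K|\kappa|\le9\delta$.
This settles the case $|\xi|\le2n$. If $|\xi|>2n$, then
$|x-x_\xi|\ge\nu^2|\xi|/2$ on $I_n$, so $K=I_n$ and
$\sup_K|\kappa|\le2\delta/|\xi|$.
\end{proof}

For the potential of Theorem~\ref{main}, we have $\rho(1,\xi)=0$. The standard
identity $|\fA|^2=1+|\fB|^2$ for real $k$ (see \cite{DKr}) then gives
$0\le1-|\fA|^{-2}=|\rho|^2\lesssim\epsilon^2$ for all $x$ and $\xi$.

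Now change $A$ to $\frac14e^{-x}$ on $[0,1)$. Lemma~\ref{key} is unaffected, so
$\fA$ still diverges for every $\xi$. Integrating \eqref{rho} by parts and using
$|(\fA^{-2})'|\le2|A|$, we find
\[
|(1-i\xi)\rho(1,\xi)|
=\frac14\Bigl|\int_0^1\bigl(e^{(i\xi-1)x}\bigr)'\fA^{-2}\,dx\Bigr|
\ge\frac14\Bigl(1-\frac1e-\frac14\Bigr)>0.
\]
If $\epsilon$ is small, Lemma~\ref{ratio} shows that $\rho$ has a nonzero limit
for every $\xi\in\R$. Hence $\fB=\rho\fA$ diverges for every $\xi$ too, which
recovers \cite[Theorem 1.4]{D2}.

\end{document}
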